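\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper, hmargin={2.7cm,2.7cm},vmargin={3.3cm,3.3cm}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[noadjust]{cite}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Bpi}{\mathcal{B}_{\pi}}
\newcommand{\GL}{\mathrm{GL}(d,\mathbb{R})}

\title[A short proof of the Calder\'on sum formula]{A short proof of the Calder\'on sum formula for wavelet frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Enstad and van Velthoven proved the Calder\'on sum formula for Parseval wavelet frames with any dilation and translation matrices, assuming a Bessel-type condition on the wavelet. We give a short proof of their theorem, including its version for general frame bounds, that needs only the theorems of Tonelli and Plancherel.
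\end{abstract}

\maketitle

\section{Introduction}
Given $A, P \in \GL$ and $\psi \in L^2(\R^d)$, write
\[
\pi(x,A^j)\psi := |\det(A)|^{-j/2}\, \psi(A^{-j}(\cdot - x)), \quad x \in \R^d,\ j \in \Z .
\]
The \emph{wavelet system} generated by $\psi$ is the family
\begin{equation} \label{eq:system}
\big\{ \pi(A^jPk, A^j)\psi \big\}_{j \in \Z,\, k \in \Z^d},
\end{equation}
and its \emph{Calder\'on sum} is the function
\[
D_\psi(\xi) := \sum_{j \in \Z} |\widehat{\psi}((A^t)^j \xi)|^2, \quad \xi \in \R^d .
\]
For expansive $A$, the formula $D_\psi = |\det(P)|$ is one of the equations that characterize when \eqref{eq:system} is a Parseval frame, see, e.g., \cite{Bo00, CCMW02}. This remains true for several classes of nonexpansive matrices \cite{La02, HLW02, BL17}, and Bownik and Lemvig \cite[Conjecture 1]{BL17} conjectured that every Parseval wavelet frame satisfies the formula. The inequality $D_\psi \leq |\det(P)|$ always holds for such frames \cite[Proposition 4.1]{HLW02}. The reverse inequality can fail: van Velthoven and Voigtlaender \cite{vVV26} recently found orthonormal wavelet bases for $L^2(\R^2)$ with $P = I$ and $D_\psi \leq 1/3$.

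Some additional hypothesis is therefore needed. Enstad and van Velthoven \cite{EvV26} found one that leaves the matrices unrestricted. Let $\Bpi$ be the set of $\psi \in L^2(\R^d)$ such that $\pi(\Lambda)\psi$ is a Bessel sequence whenever $\Lambda$ is a relatively separated subset of the group $G = \R^d \rtimes \langle A \rangle$; the terminology is recalled in Section~\ref{sec:pointsets}. The purpose of this note is to give an elementary proof of their main result \cite[Theorem 1.2]{EvV26}:

\begin{theorem} \label{thm:intro}
Suppose that $A, P \in \GL$ and $\psi \in \Bpi$ are such that \eqref{eq:system} is a Parseval frame for $L^2(\R^d)$. Then $\{\pi(x,A^j)\psi\}_{x \in \R^d, j \in \Z}$ is a tight continuous frame for $L^2(\R^d)$, and $D_\psi = |\det(P)|$ almost everywhere.
\end{theorem}

As noted in \cite{EvV26}, the theorem and the results of \cite{LWWW02} together give a restriction on the dilation.

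\begin{corollary} \label{cor:intro}
If $|\det(A)| = 1$, then no $\psi \in \Bpi$ generates a Parseval frame of the form \eqref{eq:system}.
\end{corollary}

The proof in \cite{EvV26} passes to the hull of the index set in the Chabauty--Fell topology. It shows that the frame bounds persist on the hull, obtains an invariant measure from the amenability of $G$, and computes the associated covolume. Our proof takes place on $\R^d$. The frame sum of the translate $f(\cdot + y)$ is a series $\sum_j w_j(y)$ in which $w_j$ is $A^jP\Z^d$-periodic, and the task is to show that the sum of the mean values of the $w_j$ obeys the frame bounds. This follows from two observations. First, shifting each scale of \eqref{eq:system} by its own vector produces a separated set, so $\psi \in \Bpi$ forces $\sum_j \sup w_j < \infty$. Second, averaging over $y = \sum_{|i| \leq N} A^iPu_i$ with $u_i \in [0,1)^d$ replaces every $w_j$ with $|j| \leq N$ by exactly its mean value.

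The study of the series $\sum_j w_j$ is Laugesen's method of translational averaging \cite{La01, La02}, developed further in \cite{HLW02}. The work closest to our argument is that of F\"uhr and Lemvig \cite[Section 3]{FL19}. Using almost periodic functions, they bound the Calder\'on sum from below under the assumption that this series converges in a suitable sense, for instance uniformly. The first observation shows that $\psi \in \Bpi$ implies uniform convergence, a link that appears not to have been recorded. The second makes almost periodic functions unnecessary. Both rest on familiar devices: sampling at nearly maximal points is standard for amalgam spaces, cf.\ \cite[Lemma 3.8]{FG89}, and commuting averages are composed in the same way in the proof of the Markov--Kakutani theorem. We use the commutativity of translations, and do not reprove the results on general locally compact groups in \cite[Section 3]{EvV26}.

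Section~\ref{sec:pointsets} fixes notation and exhibits the separated sets that we need. Section~\ref{sec:averaging} contains the averaging argument. In Section~\ref{sec:calderon} we apply it to wavelet frames with arbitrary bounds.

\section{Point sets in the semidirect product} \label{sec:pointsets}
If $A$ has finite order, then each vector in \eqref{eq:system} occurs infinitely often, so that \eqref{eq:system} is not a frame. We may thus assume throughout that the powers $A^j$, $j \in \Z$, are distinct. The group $\langle A \rangle$ of these powers carries the discrete topology, and $G = \R^d \rtimes \langle A \rangle$ has the product $(x,A^i)(y,A^j) = (x + A^iy, A^{i+j})$. Its left Haar measure $\mu_G$ is $|\det(A)|^{-j}\,dx$ on $\R^d \times \{A^j\}$.

A set $\Lambda \subseteq G$ is \emph{separated} if there is a nonempty open set $U \subseteq G$ such that each translate $gU$, $g \in G$, contains at most one point of $\Lambda$. Finite unions of such sets are called \emph{relatively separated}.

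\begin{lemma} \label{lem:separated}
For any sequence $(y_j)_{j \in \Z}$ in $\R^d$, the set
\[
\Lambda := \big\{ (y_j + A^jPk, A^j) : j \in \Z,\ k \in \Z^d \big\}
\]
is separated. Consequently, if $\psi \in \Bpi$ and $f \in L^2(\R^d)$, then
\begin{equation} \label{eq:shifted}
\sum_{j \in \Z} \sum_{k \in \Z^d} |\langle f, \pi(y_j + A^jPk, A^j)\psi \rangle|^2 < \infty .
\end{equation}
\end{lemma}

\begin{proof}
Take $U = P(0,1)^d \times \{I\}$ and $g = (x,A^j)$, so that $gU = (x + A^jP(0,1)^d) \times \{A^j\}$. The points of $\Lambda \cap gU$ correspond to the $k \in \Z^d$ lying in $P^{-1}A^{-j}(x - y_j) + (0,1)^d$, and there is at most one such $k$. Distinct pairs $(j,k)$ give distinct points of $\Lambda$, so \eqref{eq:shifted} follows from the Bessel property of $\pi(\Lambda)\psi$.
\end{proof}

\begin{remark}
The hypothesis $\psi \in \Bpi$ will be used only through \eqref{eq:shifted}. In \cite[Section 3.1]{EvV26}, the space $\Bpi$ is equivalently described by requiring that $\Phi(g) := \sup_{q \in Q} |\langle f, \pi(gq)\psi \rangle|$ belong to $L^2(G)$ for all $f$, where $Q$ is any compact unit neighborhood. This description also gives \eqref{eq:shifted} directly. Indeed, for $Q = P[-1,1]^d \times \{I\}$ we have $\Phi \geq |\langle f, \pi(\lambda)\psi \rangle|$ on $\lambda U$, and the sets $\lambda U$, $\lambda \in \Lambda$, are disjoint and of measure $|\det(P)|$.
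\end{remark}

\section{Bounds for sums of periodic functions} \label{sec:averaging}
The next proposition is the core of the proof. No relation between the lattices $L_j\Z^d$ is assumed.

\begin{proposition} \label{prop:averaging}
For $j \in \Z$, let $L_j \in \GL$, let $F_j : \R^d \to [0,\infty)$ be a Borel function, and set
\[
w_j(y) := \sum_{k \in \Z^d} F_j(y + L_jk), \qquad m_j := \frac{1}{|\det(L_j)|} \int_{\R^d} F_j(x) \, dx .
\]
Let $0 \leq a \leq b < \infty$ and assume the following:
\begin{enumerate}[(i)]
\item $a \leq \sum_{j \in \Z} w_j(y) \leq b$ for every $y \in \R^d$;
\item $\sum_{j \in \Z} w_j(y_j) < \infty$ for every sequence $(y_j)_{j \in \Z}$ in $\R^d$.
\end{enumerate}
Then $a \leq \sum_{j \in \Z} m_j \leq b$.
\end{proposition}

\begin{proof}
Each $w_j$ is bounded by (i), so we can pick $y_j$ with $\sup w_j \leq 2 w_j(y_j)$. By (ii), the tails $\varepsilon_N := \sum_{|j| > N} \sup w_j$ tend to $0$ as $N \to \infty$. Using (i) again,
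\begin{equation} \label{eq:truncated}
a - \varepsilon_N \leq \sum_{|j| \leq N} w_j(y) \leq b \quad \text{for all } y \in \R^d .
\end{equation}
Since the integer translates of $[0,1)^d$ tile $\R^d$, we also have
\begin{equation} \label{eq:mean}
\int_{[0,1)^d} w_j(z + L_ju) \, du = \int_{\R^d} F_j(z + L_ju) \, du = m_j \quad \text{for all } z \in \R^d .
\end{equation}
Substitute $y = \sum_{|i| \leq N} L_iu_i$ in \eqref{eq:truncated}, and integrate each of the variables $u_{-N}, \dots, u_N$ over $[0,1)^d$. In the $j$-th summand, Tonelli's theorem lets us integrate over $u_j$ first. By \eqref{eq:mean}, the result is $m_j$, whatever the values of the other variables. Hence
\[
a - \varepsilon_N \leq \sum_{|j| \leq N} m_j \leq b,
\]
and it remains to let $N \to \infty$.
\end{proof}

\section{Calder\'on's condition for wavelet frames} \label{sec:calderon}
We use the Fourier transform $\widehat{f}(\xi) = \int_{\R^d} f(x) e^{-2\pi i x \cdot \xi}\,dx$ and write $C_\psi f(g) := \langle f, \pi(g)\psi \rangle$ for $g \in G$. The following statement is \cite[Theorem 4.2]{EvV26}. The case $C_1 = C_2 = 1$ is Theorem~\ref{thm:intro}.

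\begin{theorem} \label{thm:main}
Suppose that $A, P \in \GL$ and $\psi \in \Bpi$ are such that \eqref{eq:system} is a frame for $L^2(\R^d)$ with bounds $0 < C_1 \leq C_2 < \infty$. Then $\{\pi(g)\psi\}_{g \in G}$ is a continuous frame satisfying
\begin{equation} \label{eq:continuous}
C_1 \|f\|^2 \leq \frac{1}{|\det(P)|} \int_G |C_\psi f|^2 \, d\mu_G \leq C_2 \|f\|^2 \quad \text{for all } f \in L^2(\R^d),
\end{equation}
and $C_1 |\det(P)| \leq D_\psi \leq C_2 |\det(P)|$ almost everywhere.
\end{theorem}

\begin{proof}
Fix $f \in L^2(\R^d)$. We apply Proposition~\ref{prop:averaging} to the matrices $L_j = A^jP$ and the continuous functions $F_j(x) = |C_\psi f(x,A^j)|^2$. Here
\[
\sum_{j \in \Z} w_j(y) = \sum_{j \in \Z} \sum_{k \in \Z^d} |\langle f(\cdot + y), \pi(A^jPk, A^j)\psi \rangle|^2 ,
\]
so the frame inequalities for $f(\cdot + y)$ give (i) with $a = C_1\|f\|^2$ and $b = C_2\|f\|^2$. Condition (ii) is \eqref{eq:shifted}. As $\sum_j m_j = |\det(P)|^{-1} \int_G |C_\psi f|^2 \, d\mu_G$, the conclusion of the proposition is \eqref{eq:continuous}.

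The passage to $D_\psi$ is the usual one, cf.\ \cite{LWWW02}. We have
\[
C_\psi f(x,A^j) = |\det(A)|^{j/2} \int_{\R^d} \widehat{f}(\xi)\, \overline{\widehat{\psi}((A^t)^j\xi)}\, e^{2\pi i x \cdot \xi} \, d\xi .
\]
Thus $C_\psi f(\cdot, A^j)$ is the inverse Fourier transform of an integrable function, and it lies in $L^2(\R^d)$ by \eqref{eq:continuous}. Applying Plancherel's theorem for each $j$ and summing, we get
\[
\int_G |C_\psi f|^2 \, d\mu_G = \int_{\R^d} |\widehat{f}(\xi)|^2 D_\psi(\xi) \, d\xi .
\]
Now let $\widehat{f}$ be the indicator function of a set $E$ of finite positive measure. Then \eqref{eq:continuous} says that the average of $D_\psi$ over $E$ lies between $C_1|\det(P)|$ and $C_2|\det(P)|$. Since $E$ is arbitrary, the same bounds hold for $D_\psi$ almost everywhere.
\end{proof}

For completeness, we include an argument for the known fact \cite{LWWW02} behind Corollary~\ref{cor:intro}.

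\begin{proof}[Proof of Corollary~\ref{cor:intro}]
Suppose that $|\det(A)| = 1$ and that $\psi \in \Bpi$ generates a Parseval frame. The substitution $\xi \mapsto (A^t)^{-j}\xi$ in the $j$-th term of the Calder\'on sum yields
\[
\int_{\R^d} |\widehat{\psi}(\xi)|^2 D_\psi(2\xi) \, d\xi = \int_{\R^d} D_\psi(\xi) |\widehat{\psi}(2\xi)|^2 \, d\xi .
\]
By Theorem~\ref{thm:intro}, this means that $\|\psi\|^2 = 2^{-d}\|\psi\|^2$. Hence $\psi = 0$, a contradiction.
\end{proof}

\end{document}
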